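\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rk}[teo]{Remark}

\title{Centers of generalized Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Clifford algebra of a form of degree $d$ in $n$ variables governs
its linearizations by matrices, and hence the Ulrich bundles on the
associated hypersurface. Its center is classically known for quadratic
forms and for binary cubics. We determine the center in all the
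remaining cases: if $n\geq 2$, $d\geq 3$ and $(n,d)\neq(2,3)$, it
consists of the scalars, for every form and in every characteristic.
We also prove that in these cases the Clifford algebra is primitive,
that is, it has a faithful irreducible representation. The same
results hold for the Clifford algebra of an arbitrary monic polynomial.
As a consequence we find the center of the generic Clifford algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a form of degree $d$ in $n$ variables over a field $k$. Its
\emph{Clifford algebra} $C_f$ is generated by elements
$x_1,\dots,x_n$ subject to the identity
$$(t_1x_1+\dots+t_nx_n)^d=f(t_1,\dots,t_n).$$
For $d\geq 3$ these algebras go back to Heerema \cite{Heerema} and Roby
\cite{Roby}, and their first general properties were found by Revoy
\cite{Revoy} and Childs \cite{Childs}. They are of interest in
algebraic geometry because their finite dimensional representations
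correspond to Ulrich sheaves on the hypersurface $w^d=f$ in $\PP^n$
(see \cite{VdB}, \cite{CKM}, \cite{KL}). Pappacena \cite{Pappacena}
defined in the same way an algebra $C_F$ for any form
$F(w,t_1,\dots,t_n)$ of degree $d$ that is monic in $w$. The algebra
$C_f$ is the case $F=w^d-f$.

A basic problem about these algebras is to find their center. For a
nondegenerate quadratic form, the center of $C_f$ or of its even part
is the discriminant algebra. For a nondegenerate binary cubic form in
characteristic different from 2 and 3, Haile \cite{Haile}, continuing
the work of Heerema, proved that $C_f$ is an Azumaya algebra of rank 9
whose center is the coordinate ring of an affine elliptic curve.
Chapman and Kuo \cite{ChapmanKuo} extended this to more general plane
cubics $F$. For binary forms of higher degree, Haile and Tesser
\cite{HaileTesser} studied the quotient of $C_f$ by the common kernel
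of its representations of dimension $d$. Kulkarni \cite{Kulkarni}
showed that the center of this quotient is the coordinate ring of the
complement of a theta divisor in a Picard variety of the curve
$w^d=f$. These results do not say which central elements of the
quotient come from central elements of $C_f$. To our knowledge the
center of $C_f$ itself has not been determined beyond quadratic forms
and binary cubics.

In this paper we solve this problem, with no hypothesis on the
singularities of the hypersurface or on the characteristic.

\begin{teo}{\rm (Theorems \ref{teo_prime} and \ref{teo_center})}
Let $n\geq 2$ and $d\geq 3$. Then $C_F$ is a prime ring. If
$(n,d)\neq (2,3)$, then the center of $C_F$ is $k$. More strongly, two
nonzero elements $a,b\in C_F$ that satisfy $ayb=bya$ for all $y\in C_F$
are proportional over $k$.
\end{teo}

Thus, for a binary form of degree at least 4, no nonconstant function
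on the complement of the theta divisor lifts to a central element of
$C_f$. Our second result shows that $C_F$ is as far from being an
Azumaya algebra as its representation theory allows.

\begin{teo}{\rm (Theorem \ref{teo_primitive})}
Let $n\geq 2$, $d\geq 3$ and $(n,d)\neq(2,3)$. Then $C_F$ has a
faithful simple module. In particular, its Jacobson radical is zero.
\end{teo}

In section 2 we recall that $C_F$ has a basis of words that does not
depend on $F$. An explicit basis for the Clifford algebra of a form is
due to Revoy \cite{Revoy}. We derive the version that we need from
Bergman's diamond lemma \cite{Bergman}.

In section 3 we prove Theorem 1.1. The difficulty is that the initial
word of a product is in general not the product of the initial words.
We exhibit an element $g$ of length $2d$ such that this difficulty
disappears in the subring $gC_Fg$, while this subring still meets every
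nonzero ideal. As applications we find the center over an arbitrary
commutative base ring, and we show that the centralizer of the part of
degree zero modulo $d$ of $C_f$ is trivial as well.

In section 4 we use the same subring to construct a faithful simple
module. The general plan, which is to impose independent relations that
prevent each nonzero ideal from acting as zero, is that of Formanek
\cite{Formanek} for group rings of free products.

Krashen and Lieblich \cite{KL} attach a Clifford algebra to any finite
morphism. Our proofs depend on the basis of section 2, and we do not
know what the center is for varieties of higher codimension.

In what follows $k$ is any field, and we always assume $n\geq 2$ and
$d\geq 3$.

\section{Generalities on Clifford algebras}

In this section we give the definition of $C_F$, describe a basis, and
record the properties of initial words that we will use.

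Let $R$ be a nonzero commutative ring and let
$$F=w^d+a_1(t)w^{d-1}+\dots+a_d(t),$$
where $a_i\in R[t_1,\dots,t_n]$ is homogeneous of degree $i$. Let
$T=R\langle x_1,\dots,x_n\rangle$ be the free algebra, and put
$\xi=\sum t_ix_i\in T[t_1,\dots,t_n]$, the variables $t_i$ being
central. Write
$$F(\xi,t)=\sum_{|\alpha|=d}r_\alpha t^\alpha,\qquad r_\alpha\in T.$$

\begin{defi}
The \emph{Clifford algebra} $C_F$ is the quotient of $T$ by the ideal
generated by the $r_\alpha$. For $F=w^d-f$ we denote it by $C_f$. For
$F=w^d$ it is a graded algebra, which we denote by $\Lambda$.
\end{defi}

We say that a word in the $x_i$ has \emph{content} $\alpha$ if each
$x_i$ occurs in it $\alpha_i$ times. If $s_\alpha$ is the sum of all
words of content $\alpha$, then
\begin{equation}\label{eq_rel}
r_\alpha=s_\alpha+(\text{a combination of words of length}<d).
\end{equation}
We order words first by length and then lexicographically, with
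$x_1<\dots<x_n$. This is a well-ordering compatible with multiplication
on both sides. A word $x_{i_1}\cdots x_{i_m}$ is \emph{descending} if
$i_1\geq\dots\geq i_m$. There is exactly one descending word of each
content, and it is the largest word of that content. So the largest
word of $r_\alpha$ is the descending word $D_\alpha$ of content
$\alpha$, and its coefficient is 1.

\begin{defi}
A word is \emph{normal} if no $d$ consecutive letters in it form a
descending word. The empty word is normal.
\end{defi}

\begin{prop}\label{prop_basis}{\rm (cf. \cite{Revoy})}
The normal words form a basis of $C_F$ over $R$. Every word $W$ is
equal in $C_F$ to a combination of normal words $\leq W$.
\end{prop}

\begin{proof}
The second statement follows by induction on $W$, using $r_\alpha$ to
replace a subword $D_\alpha$ by a combination of smaller words.

For a word $W$, let $I_W\subset T$ be the span of the products
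$Ar_\alpha B$, where $A,B$ are words with $AD_\alpha B<W$. None of the
$D_\alpha$ is a subword of another. The diamond lemma \cite[Theorem
1.2]{Bergman} then says that the normal words form a basis provided
that
$$r_\alpha B-Ar_{\alpha'}\in I_W$$
whenever $W=D_\alpha B=AD_{\alpha'}$ with $A,B$ words of length $m$,
$0<m<d$. In this situation the two subwords $D_\alpha$, $D_{\alpha'}$
of $W$ share a letter, so $W$ is descending.

First suppose $m=1$, and let $\beta$ be the content of $W$. Since $\xi$
commutes with $F(\xi,t)$, comparing coefficients of $t^\beta$ gives the
identity
$$\sum_{l:\,\beta_l>0}r_{\beta-\epsilon_l}\,x_l=
\sum_{l:\,\beta_l>0}x_l\,r_{\beta-\epsilon_l}$$
in $T$, where $\epsilon_l$ is the $l$th unit vector. The largest word
of each term has content $\beta$, so it is $\leq W$. It equals $W$ for
exactly one term on each side, namely $r_\alpha B$ on the left and
$Ar_{\alpha'}$ on the right. The other terms lie in $I_W$, and this
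proves the case $m=1$.

In general, for $0\leq j\leq m$ let $\rho_j\in T$ be obtained from $W$
by replacing the descending subword in positions $j+1,\dots,j+d$ by the
corresponding relation. By the case $m=1$, multiplied by words on both
sides, we have $\rho_j-\rho_{j+1}\in I_W$. Summing over $j$ gives
$r_\alpha B-Ar_{\alpha'}=\rho_0-\rho_m\in I_W$.
\end{proof}

\begin{cor}\label{cor_gr}
Filter $C_F$ by the spans of the words of length $\leq m$. Then
$\gr C_F\cong\Lambda$.
\end{cor}

\begin{proof}
By (\ref{eq_rel}) there is a surjection $\Lambda\to\gr C_F$. By
Proposition \ref{prop_basis}, the normal words of length $m$ form a
basis of the part of degree $m$ of both algebras.
\end{proof}

From now on, except in Corollary \ref{cor_ring}, we take $R=k$. For a
nonzero $a\in C_F$, the \emph{initial word} $\ini(a)$ is the largest
normal word that occurs in $a$. Elements with distinct initial words
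are linearly independent, and the initial word of a nonzero combination
of such elements is the initial word of one of them.

\begin{lema}\label{lema_in}
Let $a,b\in C_F$ be nonzero. If the word $\ini(a)\ini(b)$ is normal,
then $ab\neq0$ and $\ini(ab)=\ini(a)\ini(b)$. This is the case when the
last letter of $\ini(a)$ is smaller than the first letter of $\ini(b)$.
\end{lema}

\begin{proof}
Every other product of a word of $a$ by a word of $b$ is smaller than
$\ini(a)\ini(b)$. By Proposition \ref{prop_basis} it is a combination
of normal words that are also smaller. For the last statement, note
that a descending subword cannot contain two consecutive letters in
strictly increasing order.
\end{proof}

We will also need an elementary fact about words. We say that a word
$U$ is \emph{$V$-periodic}, for a nonempty word $V$, if it is a prefix
of a power of $V$. There is exactly one $V$-periodic word of each
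length.

\begin{lema}\label{lema_periodic}
If $V$ is nonempty and $U$ is a prefix of $VU$, then $U$ is
$V$-periodic.
\end{lema}

\begin{proof}
By induction, $U$ is a prefix of $V^mU$ for all $m$. Take $m$ larger
than the length of $U$.
\end{proof}

\section{The center of the Clifford algebra}

In this section we construct a subring $Q$ of $C=C_F$ on which initial
words are multiplicative. We use it first to show that $C$ is prime,
and then to turn the equation $ayb=bya$ into an equation between words.
The exceptional behavior of binary cubics is explained in Example
\ref{ex_two}.

To simplify notation we write $x=x_1$ and $z=x_n$ for the smallest and
the largest letters. Let
$$\varphi(w)=F(w,1,0,\dots,0),\qquad \psi(w)=F(w,0,\dots,0,1).$$
These are monic polynomials of degree $d$, and
$\varphi(x)=\psi(z)=0$ in $C$. Consider the condition
\begin{equation}\tag{$*$}
\varphi\text{ has a root }\lambda\in k,\text{ and }
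\psi\text{ has a root }\mu\in k.
\end{equation}
It holds after a finite extension of $k$. For $\Lambda$ it always
holds, with $\lambda=\mu=0$. Assuming $(*)$, write
$\varphi=(w-\lambda)\varphi_1$ and $\psi=(w-\mu)\psi_1$, and define
$$g=\psi_1(z)\,x\,z\,\varphi_1(x),\qquad Q=gCg.$$
Then $Q$ is a subspace of $C$ closed under multiplication, and
\begin{equation}\label{eq_eigen}
gx=\lambda g,\qquad zg=\mu g.
\end{equation}

\begin{defi}
A word is \emph{admissible} if it is normal, does not begin with $x$,
and does not end with $z$. The empty word is admissible.
\end{defi}

\begin{prop}\label{prop_Q}
Assume $(*)$, and let $G$ be the word $z^{d-2}xzxzx^{d-2}$.
\begin{itemize}
\item[(a)] $\ini(g)=G$.
\item[(b)] The elements $gUg$, for $U$ admissible, form a basis of $Q$,
and $\ini(gUg)=GUG$.
\item[(c)] If $a,b\in Q$ are nonzero, then $ab\neq 0$ and
$\ini(ab)=\ini(a)\ini(b)$.
\end{itemize}
\end{prop}

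\begin{proof}
(a) Modulo words of length $<d$, the relations (\ref{eq_rel}) give
$$\psi_1(z)x\equiv z^{d-1}x\equiv-\sum_{i=1}^{d-1}z^{d-1-i}xz^i,
\qquad
z\varphi_1(x)\equiv zx^{d-1}\equiv-\sum_{i=1}^{d-1}x^izx^{d-1-i}.$$
The words in these sums have length $d$ and are not descending, so they
are normal. In each sum the largest word is the one with $i=1$. Hence
$$\ini(\psi_1(z)x)=z^{d-2}xz,\qquad \ini(z\varphi_1(x))=xzx^{d-2}.$$
The product of these two words is $G$. Its maximal descending subwords
are $z^{d-2}x$, $zx$ and $zx^{d-2}$, of lengths $d-1$, $2$ and $d-1$.
Since $d\geq3$, the word $G$ is normal, and Lemma \ref{lema_in}
applies.

(b) Any normal word can be written $W=x^iUz^j$ with $U$ admissible. By
(\ref{eq_eigen}) we have $gWg=\lambda^i\mu^jgUg$, so the elements $gUg$
span $Q$. Since $d\geq 3$, the word $G$ begins with $z$ and ends with
$x$. Thus in $GUG$ the letters increase strictly at each junction of
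two factors, and the same is true in $GG$ when $U$ is empty. By Lemma
\ref{lema_in} we get $\ini(gUg)=GUG$. These words are distinct, so the
elements $gUg$ are independent.

(c) By (b), $\ini(a)$ ends with $x$ and $\ini(b)$ begins with $z$.
Apply Lemma \ref{lema_in} again.
\end{proof}

Recall that a ring $C$ is \emph{prime} if the product of two nonzero
ideals is nonzero, or equivalently if $aCb\neq0$ for all nonzero
$a,b\in C$.

\begin{teo}\label{teo_prime}
The algebra $C_F$ is prime. If $(*)$ holds, then every nonzero
two-sided ideal of $C_F$ contains a nonzero element of $Q$.
\end{teo}

\begin{proof}
We first treat $\Lambda$, for which $g=z^{d-1}xzx^{d-1}$. Let $I$ be a
nonzero ideal. Since $x^d=z^d=0$, multiplying a nonzero element of $I$
on the left by a power of $x$ and on the right by a power of $z$ we can
find a nonzero $a\in I$ with $xa=az=0$.

If a normal word $W$ begins with $x^{d-1}$, then $xW=0$. Otherwise $xW$
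is normal, because a descending word that begins with $x$ is a power of
$x$. It follows that every normal word occurring in $a$ begins with
$x^{d-1}$. In the same way, every such word ends with $z^{d-1}$.
Therefore
$$a=\sum_U c_U\,x^{d-1}Uz^{d-1}$$
with $U$ admissible and $c_U\in k$ not all zero. Then the element
$$(z^{d-1}xz)\,a\,(xzx^{d-1})=\sum_U c_U\,gUg$$
lies in $I\cap Q$, and it is nonzero by Proposition \ref{prop_Q}(b). So
every nonzero ideal of $\Lambda$ contains a nonzero element of $Q$. By
Proposition \ref{prop_Q}(c), $\Lambda$ is prime.

Now let $F$ be arbitrary, and let $a,b\in C$ be nonzero, with leading
forms $\bar a,\bar b\in\gr C=\Lambda$ (Corollary \ref{cor_gr}). There
is a word $W$ with $\bar aW\bar b\neq0$, and then $aWb\neq0$. Hence $C$
is prime. Finally, if $(*)$ holds and $I$ is a nonzero ideal of $C$,
then $gIg\subset I\cap Q$, and $gIg\neq 0$ because $C$ is prime.
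\end{proof}

\begin{ex}\label{ex_two}\textbf{Admissible words of equal length.}
If $n\geq3$, then $zx$ and $zx_2$ are distinct admissible words of
length 2. If $n=2$ and $d\geq4$, then $zzx$ and $zxx$ are distinct
admissible words of length 3. So if $(*)$ holds and $(n,d)\neq(2,3)$,
Proposition \ref{prop_Q}(b) gives two elements
$$p_1=gU'g,\qquad p_2=gU''g$$
of $Q$ whose initial words are distinct and of the same length. We keep
this notation for the rest of the paper.

On the other hand, if $(n,d)=(2,3)$, then $zzx$ and $zxx$ are not
normal, and the admissible words are just the powers of $zx$. There is
then at most one admissible word of each length.
\end{ex}

\begin{lema}\label{lema_prop}
Assume $(*)$. Let $y_1,y_2\in Q$ be nonzero elements whose initial
words are distinct and of the same length. Suppose that $a,b\in Q$,
that $b\neq0$, and that $ay_ib=by_ia$ for $i=1,2$. Then $a\in kb$.
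\end{lema}

\begin{proof}
Suppose not. The equations are preserved if we subtract a scalar
multiple of $b$ from $a$, so we may assume that $A=\ini(a)$ and
$B=\ini(b)$ are distinct. Put $Y_i=\ini(y_i)$. By Proposition
\ref{prop_Q}(c) we have the equalities of words
$$AY_iB=BY_iA,\qquad i=1,2.$$
Thus one of $A,B$ is a proper prefix of the other. By symmetry we may
suppose $A=BV$ with $V$ nonempty. Cancelling $B$ on the left, we get
$VY_iB=Y_iBV$. So $Y_i$ is a prefix of $VY_i$, and it is $V$-periodic
by Lemma \ref{lema_periodic}. As $Y_1$ and $Y_2$ have the same length,
they are equal, a contradiction.
\end{proof}

\begin{teo}\label{teo_center}
Suppose $(n,d)\neq(2,3)$. If $a,b\in C_F$, $b\neq0$, and $ayb=bya$ for
all $y\in C_F$, then $a\in kb$. In particular, the center of $C_F$
is $k$.
\end{teo}

\begin{proof}
The hypothesis and the conclusion are unaffected by extension of the
ground field, so we may assume $(*)$. Since $C$ is prime, there are
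$\sigma\in gC$ and $\tau\in Cg$ with $\sigma b\tau\neq0$. The elements
$\sigma a\tau$ and $\sigma b\tau$ lie in $Q$, and for every $y\in C$ we
have
$$(\sigma a\tau)\,y\,(\sigma b\tau)=\sigma\,a(\tau y\sigma)b\,\tau
=\sigma\,b(\tau y\sigma)a\,\tau=(\sigma b\tau)\,y\,(\sigma a\tau).$$
By Lemma \ref{lema_prop}, applied with the elements $p_1,p_2$ of
Example \ref{ex_two}, there is $c\in k$ such that $a'=a-cb$ satisfies
$\sigma a'\tau=0$. We still have $a'yb=bya'$ for all $y$, and therefore
$$(\sigma b\tau)\,y\,a'=\sigma\,b(\tau y)a'=\sigma\,a'(\tau y)b=0
\qquad\text{for all }y\in C.$$
Since $C$ is prime, it follows that $a'=0$. For the statement about the
center, take $b=1$.
\end{proof}

\begin{rk}
The first statement of the theorem says that the extended centroid of
$C_F$, in the sense of Martindale \cite{Martindale}, is $k$. The
exception $(n,d)=(2,3)$ is necessary, by Haile's theorem \cite{Haile}
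quoted in the introduction.
\end{rk}

Because Theorem \ref{teo_center} holds for the form $w^d$ in every
characteristic, we can deduce the corresponding result for families.

\begin{cor}\label{cor_ring}
Suppose $(n,d)\neq(2,3)$.
\begin{itemize}
\item[(a)] For any $F$ over a nonzero commutative ring $R$, the center
of $C_F$ is $R$.
\item[(b)] Let $\mathcal C$ be the generic Clifford algebra, that is,
the quotient of $k\langle x_1,\dots,x_n\rangle$ by the relations saying
that the $s_\alpha$, $|\alpha|=d$, are central. Then the center of
$\mathcal C$ is the polynomial ring in the $s_\alpha$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Let $\Lambda^{\ZZ}$ be the algebra $\Lambda$ over $\ZZ$. For
$m\geq1$ consider the map
$$\Lambda^{\ZZ}_m\lra(\Lambda^{\ZZ}_{m+1})^n,\qquad
c\longmapsto(cx_i-x_ic)_{1\leq i\leq n}$$
of free abelian groups of finite rank. By Theorem \ref{teo_center} it
is injective modulo every prime. Hence it is split injective, and it
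remains injective after tensoring with $R$. So $\Lambda$ over $R$ has
no nonzero homogeneous central element of positive degree. The leading
form of a central element of $C_F$ is central in $\gr C_F=\Lambda$, so
it has degree zero.

(b) The algebra $\mathcal C$ is the Clifford algebra of the form
$\sum f_\alpha t^\alpha$ over the polynomial ring $R=k[f_\alpha]$, with
$s_\alpha=f_\alpha$. Apply (a).
\end{proof}

The algebra $C_f$ is graded by $\ZZ/d$. Let $C_f^0$ be its part of
degree zero, which is spanned by the words of length divisible by $d$.
For a nondegenerate quadratic form, the centralizer of $C_f^0$ in $C_f$
has dimension 2. The next result shows that this has no analogue in our
range.

\begin{prop}\label{prop_even}
If $(n,d)\neq(2,3)$, the centralizer of $C_f^0$ in $C_f$ is $k$. In
particular, the center of $C_f^0$ is $k$.
\end{prop}

\begin{proof}
Otherwise, taking leading forms, we obtain a nonzero homogeneous
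$c\in\Lambda$ of positive degree that commutes with all homogeneous
elements of degree divisible by $d$. We work in $\Lambda$, where $g$ is
homogeneous of degree $2d$. By Theorem \ref{teo_prime} there are
homogeneous $\sigma\in g\Lambda$ and $\tau\in\Lambda g$ such that
$a=\sigma c\tau$ is a nonzero element of $Q$.

If $n\geq3$, the word $x_2$ is admissible, and if $d\geq4$, the words
$zx$ and $zxx$ are admissible. Taking products of the corresponding
elements $gUg$, we see that $Q$ has nonzero homogeneous elements in
every class of degrees modulo $d$. Multiply $\sigma$ on the left and
$\tau$ on the right by such elements. By Proposition \ref{prop_Q}(c),
$a$ remains nonzero, so we may assume that the degrees of $\sigma$ and
$\tau$ are divisible by $d$.

Now $a=cb$, where $b=\sigma\tau\in Q$. The elements $y_1=p_1^d$ and
$y_2=p_2^d$ have distinct initial words of the same length, and $c$
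commutes with $b$, $y_1$ and $y_2$. Hence $ay_ib=by_ia$, and Lemma
\ref{lema_prop} gives $a\in kb$. This is impossible, because
$\deg a>\deg b$.
\end{proof}

\section{Faithful irreducible representations}

In this section we prove that $C_F$ is primitive. We first describe the
initial words in the right ideals generated by suitable elements of
$Cg$. Then we choose a right ideal $J\subset gC$ with $g\notin J$, in
such a way that every nonzero two-sided ideal contains an element of
$gC$ congruent to $g$ modulo $J$. Any simple quotient of $gC/J$ will
be faithful.

\begin{lema}\label{lema_right}
Assume $(*)$. Let $(a_\nu)$ be a family of nonzero elements of $Cg$.
Suppose that each $\ini(a_\nu)$ ends with $x$, and that $\ini(a_\nu)$
is not a prefix of $\ini(a_{\nu'})$ for $\nu\neq\nu'$. Then the sum
$J=\sum a_\nu C$ is direct, and the initial word of any nonzero element
of $J$ has some $\ini(a_\nu)$ as a prefix.
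\end{lema}

\begin{proof}
By (\ref{eq_eigen}) we have $a_\nu x=\lambda a_\nu$. So $a_\nu C$ is
spanned by the elements $a_\nu V$, where $V$ is a normal word that does
not begin with $x$. By Lemma \ref{lema_in},
$\ini(a_\nu V)=\ini(a_\nu)V$. The hypothesis on prefixes implies that
these words are distinct for distinct pairs $(\nu,V)$. Both statements
follow.
\end{proof}

\begin{teo}\label{teo_primitive}
If $(n,d)\neq(2,3)$, then $C_F$ has a faithful simple right module and
a faithful simple left module.
\end{teo}

\begin{proof}
The antiautomorphism of the free algebra that reverses words fixes
each $r_\alpha$. Hence $C$ is isomorphic to its opposite algebra, and
it is enough to find a right module. We first assume $(*)$.

List the admissible words in increasing order, $U_1<U_2<\cdots$. This
is possible because there are only finitely many words of each length.
By Proposition \ref{prop_Q}(b) the elements $q_j=gU_jg$ form a basis of
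$Q$. Put $W_j=\ini(q_j)$. Let $p_1,p_2$ be as in Example \ref{ex_two},
with initial words $P_1\neq P_2$ of length $\ell$.

For $i\geq1$ put $u_i=p_1^ip_2$. Next we choose a product $v_i$ of
factors $p_1$ and $p_2$ whose initial word is not $V$-periodic for any
nonempty word $V$ of length at most that of $W_i$. To see that this is
possible, note that the products of $m$ factors have $2^m$ distinct
initial words of length $m\ell$, while each of the finitely many words
$V$ excludes at most one of them. Define
$$a_{ij}=u_i\,q_j\,v_i-\delta_{ij}\,g,\qquad 1\leq j\leq i,$$
where $\delta_{ij}$ is the Kronecker symbol. These elements lie in
$gC\cap Cg$. By Proposition \ref{prop_Q},
$$\ini(a_{ij})=P_1^iP_2\,W_j\,\ini(v_i),$$
and this word ends with $x$ and is longer than $G$.

We claim that none of these words is a prefix of another. If
$i\neq i'$, this is because neither of $P_1^iP_2$ and $P_1^{i'}P_2$ is
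a prefix of the other. Suppose then that $W_j\ini(v_i)$ is a prefix of
$W_{j'}\ini(v_i)$, with $j\neq j'$ and $j,j'\leq i$. Then $W_{j'}=W_jV$
for a nonempty word $V$ that is no longer than $W_i$, and $\ini(v_i)$
is a prefix of $V\ini(v_i)$. By Lemma \ref{lema_periodic} this
contradicts the choice of $v_i$.

Thus Lemma \ref{lema_right} applies to $J=\sum a_{ij}C\subset gC$. It
shows that the initial word of any nonzero element of $J$ is longer
than $G$, so $g\notin J$. The module $gC/J$ is nonzero and cyclic, and
hence has a simple quotient $M$. Denote by a bar the image in $M$ of an
element of $gC$. Since $\bar g$ generates $M$, we have $\bar g\neq0$.

Suppose that the annihilator of $M$ is nonzero. By Theorem
\ref{teo_prime} it contains a nonzero element of $Q$, which after
scaling has the form
$$q=q_i+\sum_{j<i}c_jq_j,\qquad c_j\in k.$$
Then
$$u_i\,q\,v_i-g=a_{ii}+\sum_{j<i}c_ja_{ij}\in J.$$
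As $u_i\in gC$, this gives $\bar g=\bar u_i\,q\,v_i=0$, a
contradiction. So $M$ is faithful.

In general, choose a finite extension $K$ of $k$ over which $(*)$
holds, with basis $\kappa_1,\dots,\kappa_r$. Let $M$ be a faithful
simple right module over $C\otimes_kK$. It is finitely generated over
$C$, so it has a maximal $C$-submodule $N$. The kernel of the
$C$-linear map
$$M\lra(M/N)^r,\qquad m\longmapsto(m\kappa_1,\dots,m\kappa_r)$$
is $\{m\mid mK\subset N\}$. This is a proper $C\otimes_kK$-submodule of
$M$, so it is zero. An element of $C$ that annihilates $M/N$ therefore
annihilates $M$, and the simple $C$-module $M/N$ is faithful.
\end{proof}

\begin{cor}\label{cor_final}
Suppose $(n,d)\neq(2,3)$. Then the Jacobson radical of $C_F$ is zero.
If $k$ is algebraically closed, then every nonzero two-sided ideal of
$C_F$ contains two elements that generate a free algebra.
\end{cor}

\begin{proof}
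The Jacobson radical annihilates every simple module, so the first
statement follows from Theorem \ref{teo_primitive}. For the second, let
$I$ be a nonzero ideal, and take a nonzero $q\in I\cap Q$ by Theorem
\ref{teo_prime}. The elements $qp_1$ and $qp_2$ of $I\cap Q$ have
distinct initial words of the same length. By Proposition
\ref{prop_Q}(c), distinct monomials in these two elements have distinct
initial words, so they are linearly independent.
\end{proof}

\begin{rk}
The presence of free subalgebras in $C_f$ itself is not new; see
\cite{Revoy}, \cite{Haile}. The modules of Theorem \ref{teo_primitive}
are infinite dimensional, since $C_F$ is. Thus every form $f$ with
$(n,d)\neq(2,3)$ has an irreducible linearization
$$(t_1A_1+\dots+t_nA_n)^d=f(t)\cdot\mathrm{Id}$$
by operators $A_i$ on a space of countable dimension, such that every
polynomial relation among the $A_i$ is a consequence of this identity.
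\end{rk}

\begin{thebibliography}{99}

\bibitem{Bergman} G.~M. Bergman, \emph{The diamond lemma for ring
theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem{ChapmanKuo} A. Chapman and J.-M. Kuo, \emph{On the generalized
Clifford algebra of a monic polynomial}, arXiv:1406.1981.

\bibitem{Childs} L.~N. Childs, \emph{Linearizing of $n$-ic forms and
generalized Clifford algebras}, Linear and Multilinear Algebra
\textbf{5} (1978), 267--278.

\bibitem{CKM} E. Coskun, R.~S. Kulkarni and Y. Mustopa, \emph{On
representations of Clifford algebras of ternary cubic forms}, Contemp.
Math. \textbf{562} (2012), 91--99.

\bibitem{Formanek} E. Formanek, \emph{Group rings of free products are
primitive}, J. Algebra \textbf{26} (1973), 508--511.

\bibitem{Haile} D.~E. Haile, \emph{On the Clifford algebra of a binary
cubic form}, Amer. J. Math. \textbf{106} (1984), 1269--1280.

\bibitem{HaileTesser} D. Haile and S. Tesser, \emph{On Azumaya algebras
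arising from Clifford algebras}, J. Algebra \textbf{116} (1988),
372--384.

\bibitem{Heerema} N. Heerema, \emph{An algebra determined by a binary
cubic form}, Duke Math. J. \textbf{21} (1954), 423--443.

\bibitem{KL} D. Krashen and M. Lieblich, \emph{The Clifford algebra of
a finite morphism}, arXiv:1509.07195.

\bibitem{Kulkarni} R.~S. Kulkarni, \emph{On the Clifford algebra of a
binary form}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3181--3208.

\bibitem{Martindale} W.~S. Martindale III, \emph{Prime rings satisfying
a generalized polynomial identity}, J. Algebra \textbf{12} (1969),
576--584.

\bibitem{Pappacena} C.~J. Pappacena, \emph{Matrix pencils and a
generalized Clifford algebra}, Linear Algebra Appl. \textbf{313}
(2000), 1--20.

\bibitem{Revoy} Ph. Revoy, \emph{Alg\`ebres de Clifford et alg\`ebres
ext\'erieures}, J. Algebra \textbf{46} (1977), 268--277.

\bibitem{Roby} N. Roby, \emph{Alg\`ebres de Clifford des formes
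polynomes}, C. R. Acad. Sci. Paris S\'er. A \textbf{268} (1969),
484--486.

\bibitem{VdB} M. Van den Bergh, \emph{Linearisations of binary and
ternary forms}, J. Algebra \textbf{109} (1987), 172--183.

\end{thebibliography}

\end{document}
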